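\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\newtheorem*{introprop}{Proposition \ref{prop:cones}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\restr}[2]{{#1}|_{#2}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Char}{char}

\newcommand{\mainstatement}{%
For every finite set $T$ of primes there are two-dimensional simplicial
complexes $\Delta$ and $\Gamma$ such that, for every field $\KK$,
\begin{enumerate}
\item $\KK[\Delta]$ is Golod if and only if $\Char\KK\in T$, and
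\item $\KK[\Gamma]$ is Golod if and only if $\Char\KK\notin T$.
\end{enumerate}}

\newcommand{\conestatement}{%
Let $B$ be a neighborly simplicial complex of dimension at most two, and let
$C$ be a Hamiltonian cycle in $B$. Then $\KK[\Delta(B,C)]$ is Golod if and only
if $[C]=0$ in $H_1(B;\KK)$.}

\begin{document}

\title[Hamiltonian cycles and the Golod property]{Hamiltonian cycles and the
Golod property in prescribed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katth\"an proved that the characteristics in which a Stanley-Reisner ring is
Golod can form any finite set of primes, or the complement of any such set.
We give a short proof in which both statements come from one criterion.
Attach two cones along a Hamiltonian cycle in a neighborly complex of dimension
at most two. The result is Golod over a field exactly when the cycle was
null-homologous over that field.
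\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$, and consider a quotient $A=S/\af$ of the polynomial ring
$S=\KK[x_1,\dotsc,x_m]$ by a homogeneous ideal
$\af\subseteq(x_1,\dotsc,x_m)^2$. Serre found the coefficientwise bound
\[
\sum_{i\geq0}\dim_\KK\Tor_i^A(\KK,\KK)\,t^i\ \leq\
\frac{(1+t)^m}{1-\sum_{i\geq1}\dim_\KK\Tor_i^S(A,\KK)\,t^{i+1}},
\]
and the rings which attain it are the \emph{Golod rings}. Golod \cite{Gol}
characterized them in terms of Massey operations on the Koszul complex; see
\cite[Section 5.2]{Avr} for an exposition.

For the Stanley-Reisner ring $\KK[\Delta]$ of a simplicial complex, the Golod
property is not determined by $\Delta$ alone. This was shown by Katth\"an
\cite{Kat16}, in the following strong form.

\begin{introthm}[Katth\"an]
\mainstatement
\end{introthm}

Iriye and Kishimoto \cite[Theorem 1.7]{IK18} used polyhedral products to obtain
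triangulated Moore spaces which are Golod in characteristic zero but not in
characteristic $p$. They later characterized all two-dimensional complexes which
are Golod over a given field \cite[Proposition 5.1]{IK21}, building on results
of \cite{Kat17} about Massey products. Outside the monomial setting, Briggs,
Chau and De Stefani \cite{BCD} recently found permanental rings which are Golod
only in characteristic two.

The purpose of this note is to give a short proof of Katth\"an's theorem. It
rests only on Golod's criterion and the additive form of Hochster's formula.

Call a simplicial complex $B$ \emph{neighborly} if any two of its vertices span
an edge. A \emph{Hamiltonian cycle} in $B$ is a subcomplex $C$ which is a cycle
graph through all vertices of $B$. Given such a pair and two new vertices $a$
and $b$, we put
\[ \Delta(B,C):=B\cup(a*C)\cup(b*C), \]
where $a*C$ is the cone over $C$ with apex $a$. All the algebra in our proof is
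contained in the next statement.

\begin{introprop}
\conestatement
\end{introprop}

To deduce the theorem, let $N$ be the product of the primes in $T$. For part (1)
we need a Hamiltonian cycle which represents $N$ in $H_1(B;\ZZ)=\ZZ$. For part
(2) we need one which represents $1$ in $H_1(B;\ZZ)=\ZZ/N$. Both are easy to
draw in a regular $(2N+1)$-gon.

Two ideas are taken from \cite{Kat16}: the use of a complex with a single
missing edge, which appears there in the proof of part (1), and the exclusion of
higher Massey products by a count of degrees. Moreover, the definition of
$\Delta(B,C)$ generalizes Example 4.1 of that paper, a M\"obius strip with two
discs attached. We do not use any result of \cite{Kat16}.

Section \ref{sec:prelim} states the two classical theorems that we need, and
Section \ref{sec:proof} contains the proof. In Section \ref{sec:examples} we
write out the case $T=\set{2}$. The last section compares the argument with the
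earlier ones.

\section{Preliminaries about the Koszul complex}\label{sec:prelim}

Let $\Sigma$ be a finite simplicial complex with vertex set $V$, so that
$\set{v}\in\Sigma$ for all $v\in V$. For $F\subseteq V$ write
$x^F=\prod_{v\in F}x_v$. The Stanley-Reisner ring of $\Sigma$ and its Koszul
complex are
\[
\KK[\Sigma]=\KK[x_v: v\in V]/(x^F: F\notin\Sigma),\qquad
K_\Sigma=\KK[\Sigma]\otimes_\KK{\textstyle\bigwedge}(e_v: v\in V),
\]
with differential $de_v=x_v$. We denote the homological degree of
$u\in K_\Sigma$ by $|u|$ and set $\bar u=(-1)^{|u|+1}u$.

\begin{theorem}[Golod \cite{Gol}, see {\cite[Section 5.2]{Avr}}]\label{thm:golod}
If $\KK[\Sigma]$ is Golod, then all products in $H_{\geq1}(K_\Sigma)$ are zero.
In the other direction, $\KK[\Sigma]$ is Golod provided that one can assign an
element $\mu(h_1,\dotsc,h_p)\in K_\Sigma$ to each non-empty tuple of members of
some homogeneous basis of $H_{\geq1}(K_\Sigma)$, in such a way that $\mu(h)$ is
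a cycle representing $h$ and, for $p\geq2$,
\begin{equation}\label{eq:massey}
d\mu(h_1,\dotsc,h_p)=\sum_{j=1}^{p-1}
\overline{\mu(h_1,\dotsc,h_j)}\,\mu(h_{j+1},\dotsc,h_p).
\end{equation}
\end{theorem}

One constructs $\mu$ by induction on $p$. Once it is defined on shorter tuples,
the right-hand side of \eqref{eq:massey} is a cycle: in its differential, every
triple product occurs twice with opposite signs. So one only has to show that
this cycle is a boundary.

The complex $K_\Sigma$ is $\NN^V$-graded, with $\deg x_v=\deg e_v$ the unit
vector at $v$. We regard squarefree multidegrees as subsets of $V$. In addition,
if $f\in\KK[\Sigma]$ is a monomial of total degree $k$, we say that
$f e_{v_1}\dotsm e_{v_i}$ has \emph{level} $k-1$. Writing $\ell$ for the level,
we have
\[ \ell(du)=\ell(u)+1\qquad\text{and}\qquad\ell(uu')=\ell(u)+\ell(u')+1. \]
From now on, \emph{homogeneous} refers to multidegree and level. Together they
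determine the homological degree. For $W\subseteq V$ let
$\restr{\Sigma}{W}=\set{F\in\Sigma: F\subseteq W}$, and let $e_W$ be the product
of the $e_v$ with $v\in W$, taken in a fixed order.

\begin{theorem}[Hochster \cite{Hoc}, see {\cite[Section 3.2]{BP}}]\label{thm:hochster}
The homology of $K_\Sigma$ vanishes in all multidegrees which are not
squarefree. The part of $K_\Sigma$ of multidegree $W\subseteq V$, graded by
level, is isomorphic to the reduced cochain complex of $\restr{\Sigma}{W}$ over
$\KK$. Here $x^Fe_{W\setminus F}$ corresponds to the cochain dual to the face
$F$, up to a sign which depends only on $F$ and $W$. In particular,
\[
H_{\geq1}(K_\Sigma)\cong\bigoplus_{\emptyset\neq W\subseteq V}
\tilde H^*(\restr{\Sigma}{W};\KK).
\]
\end{theorem}

\section{Proof of the main result}\label{sec:proof}

\begin{proposition}\label{prop:cones}
\conestatement
\end{proposition}

\begin{proof}
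Write $\Delta=\Delta(B,C)$, and let $V$ be the common vertex set of $B$ and $C$.
We view $K_B$ as the part of $K_\Delta$ of degree zero in $a$ and $b$, and we
let $\pi\colon K_B\to K_C$ be the natural surjection. Since $x_ax_b=0$ in
$\KK[\Delta]$, the element $x_ae_b$ is a cycle; call its class $\eta$. We show
that the following are equivalent:
\begin{enumerate}
\item[(i)] $\KK[\Delta]$ is Golod.
\item[(ii)] $H_{\geq1}(K_B)\cdot\eta=0$ in $H_*(K_\Delta)$.
\item[(iii)] $\pi$ induces the zero map on $H_{\geq1}(K_B)$.
\item[(iv)] $[C]=0$ in $H_1(B;\KK)$.
\end{enumerate}

\smallskip\noindent
(i) $\Leftrightarrow$ (ii).
By Theorem \ref{thm:golod}, (i) implies (ii). For the converse, note that each
vertex in $V$ is adjacent to all other vertices of $\Delta$. Thus
$\restr{\Delta}{W}$ is disconnected only for $W=\set{a,b}$. By Theorem
\ref{thm:hochster}, $H_{\geq1}(K_\Delta)$ has a homogeneous basis consisting of
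$\eta$, which has level $0$, and of classes of level at least $1$.

We define $\mu(h_1,\dotsc,h_p)$ inductively, as a homogeneous element of
multidegree $\sum_j\deg h_j$ and level $\sum_j\ell(h_j)$. For $p=1$, take any
homogeneous representative. For $p\geq2$, the right-hand side of
\eqref{eq:massey} is a cycle $r$ of multidegree $\sum_j\deg h_j$ and level
$1+\sum_j\ell(h_j)$. Suppose that $r$ is not a boundary. By Theorem
\ref{thm:hochster}, its multidegree is then squarefree, so at most one $h_j$
equals $\eta$. Also, its level is at most $\dim\Delta=2$, so at most one $h_j$
differs from $\eta$. Hence $p=2$ and $[r]=\pm h\eta$, where $\deg h$ is disjoint
from $\set{a,b}$. This means that $h\in H_{\geq1}(K_B)$, which contradicts (ii).
Therefore $r$ is the boundary of a homogeneous element, and we take this element
for $\mu(h_1,\dotsc,h_p)$. Theorem \ref{thm:golod} now gives (i).

\smallskip\noindent
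(ii) $\Leftrightarrow$ (iii).
For $F\subseteq V$, each of $x^Fx_a$ and $x^Fx_b$ is nonzero in $\KK[\Delta]$
exactly when $F\in C$. So an element of $K_\Delta$ which has degree one in both
$a$ and $b$ can be written uniquely as
\[ u\,e_ae_b+y\,x_ae_b+y'\,x_be_a\qquad\text{with } u\in K_B,\ y,y'\in K_C. \]
If it is homogeneous, then its differential is
\[
du\,e_ae_b+\bigl(dy+(-1)^{|u|}\pi(u)\bigr)x_ae_b
+\bigl(dy'-(-1)^{|u|}\pi(u)\bigr)x_be_a .
\]
Let $z\in K_B$ be a homogeneous cycle. Then $[z]\eta$ is represented by
$\pi(z)\,x_ae_b$. If this equals a differential as above, then adding the last
two coefficients gives $\pi(z)=d(y+y')$. Conversely, if $\pi(z)=dy$, then
$\pi(z)\,x_ae_b=d(y\,x_ae_b)$. Hence $[z]\eta=0$ if and only if $[\pi(z)]=0$.

\smallskip\noindent
(iii) $\Leftrightarrow$ (iv).
By Theorem \ref{thm:hochster}, the map in (iii) is the direct sum of the
restriction maps
\[
\tilde H^*(\restr{B}{W};\KK)\to\tilde H^*(\restr{C}{W};\KK),
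\qquad\emptyset\neq W\subseteq V.
\]
For $W\neq V$ this map is zero, because $\restr{B}{W}$ is connected and
$\restr{C}{W}$ is a disjoint union of paths. For $W=V$ the target is
concentrated in degree one, where the map is evaluation on $[C]$. It vanishes if
and only if (iv) holds.
\end{proof}

It remains to exhibit two suitable cycles.

\begin{theorem}[Katth\"an]\label{thm:main}
\mainstatement
\end{theorem}

\begin{proof}
Put $N=\prod_{q\in T}q$ (so $N=1$ if $T=\emptyset$) and $n=2N+1$. Then $N=0$ in
$\KK$ if and only if $\Char\KK\in T$.

Each edge of the complete graph on $\ZZ/n$ can be written uniquely as
$\set{i,i+k}$ with $1\leq k\leq N$, and we call $k$ its \emph{length}. Let $B$
consist of this graph together with the triangles
\[ \set{i,\ i+k-1,\ i+k},\qquad i\in\ZZ/n,\quad 2\leq k\leq N. \]
Such a triangle has sides of lengths $k-1$, $1$ and $k$, and every edge of
length $k\geq2$ is the longest side of exactly one triangle. Removing these
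edges together with their triangles, in order of decreasing length, collapses
$B$ onto the $n$-gon $(0,1,\dotsc,2N)$. Each collapse pushes an edge onto a path
of the same total length. Consequently $H_1(B;\KK)=\KK$, and a closed walk with
steps $s_1,s_2,\dotsc\in\set{\pm1,\dotsc,\pm N}$ represents the image in $\KK$
of the integer $\frac1n\sum_j s_j$.

\smallskip\noindent
(1) Let $C=(0,N,2N,\dotsc,(n-1)N)$ be the closed walk with $n$ steps equal to
$N$. It is a Hamiltonian cycle because $\gcd(N,n)=1$, and $[C]=N$ in
$H_1(B;\KK)=\KK$. By Proposition \ref{prop:cones}, we may take
$\Delta=\Delta(B,C)$.

\smallskip\noindent
(2) Let $B'=B\cup(w*C)$ with a new vertex $w$. This complex is neighborly and
two-dimensional. It arises from $B$ by attaching a disc along $C$, so
$H_1(B';\KK)=\KK/N\KK$. Consider its Hamiltonian cycle
\[ C'=(0,\ w,\ N,N-1,\dotsc,1,\ N+1,N+2,\dotsc,2N). \]
Since $\set{0,w,N}$ is a face of $B'$, omitting $w$ does not change the class of
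$C'$. What is left is a closed walk in $B$ whose steps add up to
\[ N-(N-1)+N+N=n. \]
Hence $[C']=1$ in $\KK/N\KK$, which is zero if and only if $N\neq0$ in $\KK$. By
Proposition \ref{prop:cones}, we may take $\Gamma=\Delta(B',C')$.
\end{proof}

\section{Two small examples}\label{sec:examples}

We spell out the construction for $T=\set{2}$, where $N=2$ and $n=5$.

\begin{example}
The complex $B$ is the five-vertex M\"obius strip, and $C=(0,2,4,1,3)$ is its
boundary. The facets of $\Delta$ are
\begin{center}\begin{tabular}{ccccc}
$012$&$123$&$234$&$340$&$401$\\
$02a$&$24a$&$41a$&$13a$&$30a$\\
$02b$&$24b$&$41b$&$13b$&$30b$
\end{tabular}\end{center}
The boundary runs twice around the strip, so $\KK[\Delta]$ is Golod exactly in
characteristic two. The relabeling $j\mapsto 2j \bmod 5$ carries the complex of
\cite[Example 4.1]{Kat16} onto this one.
\end{example}

\begin{example}
The complex $B'$ is the six-vertex real projective plane, and
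$C'=(0,w,2,1,3,4)$ is a non-contractible curve on it. The facets of $\Gamma$ are
\begin{center}\begin{tabular}{cccccc}
$012$&$123$&$234$&$340$&$401$&\\
$02w$&$24w$&$41w$&$13w$&$30w$&\\
$0wa$&$w2a$&$21a$&$13a$&$34a$&$40a$\\
$0wb$&$w2b$&$21b$&$13b$&$34b$&$40b$
\end{tabular}\end{center}
The ring $\KK[\Gamma]$ is Golod in every characteristic except two. A complex
with the same behavior and one vertex fewer is given in
\cite[Example 4.2]{Kat16}.
\end{example}

\section{Concluding remarks}

\subsection{Comparison with earlier arguments}
The proof in \cite{Kat16} describes the products in Koszul homology by the
inclusions
$\restr{\Delta}{I\cup J}\subseteq\restr{\Delta}{I}*\restr{\Delta}{J}$ for
disjoint vertex sets $I$ and $J$. It treats the induced maps on $H_1$ by a
chordality criterion. For the maps on $H_2$ it uses the K\"unneth formula and an
analysis of the $2$-cycles in the restrictions, and each of the two parts has
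its own non-vanishing argument.

None of these steps occurs above. Since $a$ and $b$ have the same link $C$,
multiplication by $\eta$ amounts to restriction to $C$. Since $C$ is
Hamiltonian, this restriction vanishes on every proper subset of the vertices.
The two parts of the theorem are thereby reduced to one winding number each.
The complexes are also smaller: $\Delta$ and $\Gamma$ have $2N+3$ and $2N+4$
vertices, against $6N+5$ and $3N+4$ in the general construction of \cite{Kat16}.

The closest later work is \cite{IK21}, where Lemma 3.3 analyzes the product
belonging to a missing edge by means of chains in a join. Proposition
\ref{prop:cones} can also be derived from the general criterion
\cite[Proposition 5.1]{IK21}. That route is longer, because the criterion relies
on the characterization of Golod graphs, on the results of \cite{Kat17} about
Massey products, and on a decomposition theorem for polyhedral products.

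Finally, our complex $B$ is a two-dimensional subcomplex of the nerve complex
$\mathcal N(2N+1,N)$ of evenly spaced circular arcs, which is likewise homotopy
equivalent to a circle \cite[Section 3]{AAF}.

\subsection{The integral class of the cycle}
For any pair $(B,C)$ as in Proposition \ref{prop:cones}, let
$c\in H_1(B;\ZZ)$ be the class of $C$. We have
$H_1(B;\KK)=H_1(B;\ZZ)\otimes\KK$. So $\KK[\Delta(B,C)]$ is Golod in
characteristic $q>0$ if and only if $c$ is divisible by $q$, and in
characteristic zero if and only if $c$ has finite order. Thus the two parts of
Theorem \ref{thm:main} correspond to classes of infinite and of finite order,
respectively.

\end{document}
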